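\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=0.8in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\O{\Omega}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\V{\mathbb{V}}
\def\K{\mathbb{K}}
\def\HH{\mathbb{H}}
\def\T{\mathcal{T}_\varepsilon}
\def\E{\mathcal{E}}
\def\RR{\mathcal{R}}
\def\oh{\widehat\omega_\varepsilon}
\def\sh{(\cdot+\varepsilon\mathbf{e}_3)}
\def\bU{\mathbf{U}}
\def\bV{\mathbf{V}}

\begin{document}
\begin{center}
{\bf\large Homogenization of a periodic layer with contact via a comparison in each cell}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

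\begin{abstract}
Two elastic blocks are joined by a soft $\e$-periodic layer of thickness $\e$. The layer contains
cracks and loose inclusions, subject to the Signorini condition and to Tresca friction. We give a
short, self-contained proof of the theorem of Griso, Migunova and Orlik on the limit $\e\to0$.

Comparing the solution with the field obtained by rotating the inclusions of one cell, we bound the
rigid displacements of the inclusions in $L^2$, whereas the original proof bounds them in $L^1$.
The limit can then be taken in one Hilbert space. The argument also shows that the limit measures
are square-integrable functions, and that neither the gaps nor the forces on the blocks need be small.
\end{abstract}

\section{Introduction}
The periodic unfolding method \cite{CDG} was adapted to thin layers in \cite{NJ,CDGO}. Contact
between a matrix and loose inclusions was studied by Damlamian \cite{D} and by Cioranescu, Damlamian
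and Orlik \cite{CDO}, by means of unilateral Korn inequalities. Griso, Migunova and Orlik \cite{GMO}
combined the two settings and found the limit problem for a soft layer with contact. Later works
deal with Coulomb friction on periodic cracks \cite{GO} and with elastic waves crossing a layer with
voids \cite{GLP}. We know of no other proof of the main result of \cite{GMO}, its Theorem 6.1
(all numbers refer to the arXiv version).

The difficulty is that the elastic energy does not see the rigid displacements of the inclusions,
while the friction grows only linearly. In \cite{GMO} these displacements are estimated in $L^1$
from the total energy, for small data. Their limits are therefore sought among measures, and the
friction and the constraint have to be followed through weak-$*$ limits.

Our proof uses minimality \emph{before} summing over the cells. Non-penetration controls every rigid
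displacement of an inclusion except those tangent to its boundary. A tangent one can be removed in a
single cell without changing the strain or the constraint. Comparing the two energies gives a
\emph{linear} bound in that cell, inequality \eqref{key}, which can be squared and summed. The whole
unfolded solution is thus bounded in a Hilbert space, on which the friction is convex and continuous.
No compactness or semicontinuity theorem for measures is needed, and no absorption of small terms.
Two other steps are shortened. The Korn inequality for the layer is obtained with a cut-off function
instead of an extension operator, and one averaging argument treats all test fields, measures included.

Several ingredients are not ours. The role of tangent rigid displacements comes from \cite{D,CDO},
and \eqref{cell2} is a form of the unilateral inequalities of these papers. Hypothesis (H4) is a
compatibility condition of the classical type for semicoercive problems \cite{F,DL}. Estimating the
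structure from the clamped block upwards is the idea of \cite{GMO}. Lemma \ref{trace} and Proposition
\ref{weak} are standard unfolding facts, the passage to the limit follows the scheme of Mosco
\cite{M}, and averaging is a usual tool for sublinear functions of measures \cite{GS}. We prove all
that we use of these. Apart from basic functional analysis and integration, we quote only the trace
theorem (with compactness) and the Korn inequality \eqref{korn}.

Section 2 describes the geometry. Section 3 contains the inequalities, and Section 4 the convergence
results for admissible fields. The problem for fixed $\e$ and the comparison argument are in
Section 5. The theorem is stated and proved in Section 6.

\subsection{Notations}
\begin{itemize}
\item We write $x=(x',x_3)$. Displacements take values in $\R^3$, which is omitted from the names of
the spaces. The parameter $\e$ is small, and the constants $C$ do not depend on it.
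\item The symmetric gradient is $e(v)$, and a rigid displacement is a map
$x\mapsto\alpha+\beta\wedge x$. In a bounded connected Lipschitz open set $\mathcal O$, the Korn
inequality (see \cite{OSY}) reads
\begin{equation}\label{korn}
\min_{r\text{ rigid}}\|v-r\|_{H^1(\mathcal O)}\le C\|e(v)\|_{L^2(\mathcal O)}.
\end{equation}
\item Let $p$ be a continuous seminorm on $H^1(\mathcal O)$ which is a norm on rigid displacements.
For rigid $r$ we have $\|r\|_{H^1}\le Cp(r)\le Cp(v)+C\|v-r\|_{H^1}$, so \eqref{korn} gives
\begin{equation}\label{kornp}
\|v\|_{H^1(\mathcal O)}\le C\big(\|e(v)\|_{L^2(\mathcal O)}+p(v)\big).
\end{equation}
One may take for $p$ the $L^2$ norm on a piece of surface of positive area, because a nonzero rigid
displacement vanishes at most on a line.
\end{itemize}

\section{Geometric setting}
Let $\omega\subset\R^2$ be a bounded connected Lipschitz open set, let $L>0$, and put
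\begin{gather*}
\O=\omega\times(-L,L),\qquad \O^b=\omega\times(-L,0),\qquad \O^a=\omega\times(0,L),\\
\Sigma=\omega\times\{0\},\qquad \O^M_\e=\omega\times(0,\e),\qquad \O^a_\e=\omega\times(\e,L).
\end{gather*}
The structure is clamped on a set $\Gamma\subset\partial\O^b$ of positive area. The subscript in
$H^1_\Gamma$ means that the trace on $\Gamma$ is zero.

Let $Y'=(0,1)^2$ and $Y=(0,1)^3$, with lower and upper faces $S^b_Y$ and $S^a_Y$. The inclusions
$Y^1,\dots,Y^m$ are disjoint connected Lipschitz open sets with closures in $Y$, boundaries $S^j$,
outer normal $\nu$ and centres of gravity $O^j$. The open cracks form a compact set
$S^0\subset Y\setminus\bigcup_{j\geq1}\overline{Y^j}$, a finite union of Lipschitz surfaces oriented
by a normal $\nu$. We put
$$S=\bigcup_{j=0}^mS^j,\qquad Y^0=Y\setminus\Big(S\cup\bigcup_{j=1}^mY^j\Big).$$
As in \cite{GMO}, it is part of the setting that the matrix $Y^0$ satisfies \eqref{korn}, hence
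\eqref{kornp}, and that the one-sided traces are continuous from $H^1(Y^0)$ to $L^2(S)$.\footnote{Both
properties hold if $Y^0$ is connected and $S$ lies locally in a Lipschitz graph. Up to a null set,
$Y^0$ is then a connected finite union of Lipschitz domains, among them the sides of these graphs
that lie in the matrix, and \eqref{kornp} passes from each domain to those which overlap it.}

The displacements of the whole cell form the Hilbert space
$$W=H^1(Y\setminus S)=H^1(Y^0)\times\dots\times H^1(Y^m).$$
The jump $[w]\in L^2(S)$ of $w\in W$ is the inner trace minus the outer trace on $S^j$, $j\ge1$. On
$S^0$ it is the trace from the side to which $\nu$ points minus the other trace. We set
$[w]_\nu=[w]\cdot\nu$ and $[w]_\tau=[w]-[w]_\nu\nu$. The subspace $W_{per}$ consists of the fields
with equal traces on opposite lateral faces of $Y$.

Let $\Xi_\e=\{\xi\in\Z^2\mid \e\xi+\e Y'\subset\omega\}$, let $\oh$ be the interior of
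$\bigcup_{\xi\in\Xi_\e}(\e\xi+\e\overline{Y'})$, and let $\Lambda_\e=\omega\setminus\oh$. Each compact
subset of $\omega$ lies in $\oh$ for small $\e$, so $|\Lambda_\e|\to0$. The \emph{cells} are the cubes
$\e(\xi,0)+\e Y$, $\xi\in\Xi_\e$. The copies of $S$, $S^j$ and $Y^j$ ($j\geq 1$) in the cells make up
the sets $S_\e$, $S^j_\e$ and $\O^j_\e$. Removing the cracks and the inclusions from $\O^M_\e$ and
from $\O$ leaves $\O^0_\e$ and $\O^*_\e$ respectively. The strip
$\Lambda^M_\e=\Lambda_\e\times(0,\e)$ contains no crack. Finally,
$$\V_\e=H^1_\Gamma(\O\setminus S_\e),\qquad
N_\e(v)^2=\|e(v)\|^2_{L^2(\O^b\cup\O^a_\e)}+\e\|e(v)\|^2_{L^2(\O^M_\e)}.$$
Derivatives are always taken away from the cracks, and jumps on $S_\e$ are defined as on $S$.

\section{Inequalities in the cell and in the layer}
\subsection{The unfolding operator}
\begin{definition}
For a function $h$ on $\O^M_\e$ and $y\in Y$, or on $S_\e$ and $y\in S$, put
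$$\T h(x',y)=h\big(\e(\xi,0)+\e y\big)\quad\text{if }x'\in\e\xi+\e Y',\ \xi\in\Xi_\e,
\qquad \T h(x',y)=0\quad\text{if }x'\in\Lambda_\e.$$
\end{definition}
Thus $\T$ maps $\V_\e$ into $L^2(\omega;W)$. A change of variables in each cell gives
\begin{equation}\label{scale}
\int_{\oh\times(0,\e)}h\,dx=\e\int_{\omega\times Y}\T h\,dx'dy,\qquad
\int_{S_\e}h\,d\sigma=\int_{\omega\times S}\T h\,dx'd\sigma,\qquad
\nabla_y\T h=\e\T\nabla h.
\end{equation}
The second formula holds equally for the lower and the upper faces of the cells. In the strip we
shall use the following inequality, obtained by integrating $\partial_3h$ along vertical segments:
\begin{equation}\label{vert}
\frac1\e\|h\|^2_{L^2(\Lambda^M_\e)}\le2\|h(\cdot,0)\|^2_{L^2(\Lambda_\e)}
+2\e\|\nabla h\|^2_{L^2(\O^a)},\qquad h\in H^1(\O^a).
\end{equation}

\subsection{Rigid displacements of the inclusions}
Consider the finite-dimensional spaces
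$$\RR=\{r\in W\mid r=0\text{ in }Y^0,\ r\text{ is rigid in each }Y^j,\ j\ge1\},\qquad
\RR_0=\{r\in\RR\mid[r]_\nu=0\},$$
and the $L^2(Y)$-orthogonal projections $P$ and $P_0$ of $W$ onto $\RR$ and $\RR_0$. Note that
$w-Pw=w$ in $Y^0$.

\begin{lemma}
For every $w\in W$,
\begin{align}
\|w-Pw\|_W&\le C\big(\|e_y(w)\|_{L^2(Y)}+\|w\|_{L^2(S^b_Y)}\big),\label{cell1}\\
\|w-P_0w\|_W&\le C\big(\|w-Pw\|_W+\|[w]_\nu^+\|_{L^1(S)}\big).\label{cell2}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{cell1}, apply \eqref{kornp} to $w-Pw$ in each $Y^j$. In $Y^0$ take for $p$ the norm of
$L^2(S^b_Y)$, and in an inclusion take the norm of the projection onto rigid displacements.

Let $r=Pw-P_0w$. It lies in the orthogonal complement of $\RR_0$ in $\RR$, on which
$\|[\,\cdot\,]_\nu\|_{L^1(S)}$ is a norm. Rigid displacements are divergence free, so
$\int_S[r]_\nu\,d\sigma=0$. Since $[r]_\nu=[w]_\nu-[w-Pw]_\nu$, we get
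$$\|r\|_W\le C\|[r]_\nu\|_{L^1(S)}=2C\|[r]^+_\nu\|_{L^1(S)}
\le C'\big(\|[w]^+_\nu\|_{L^1(S)}+\|w-Pw\|_W\big).$$
As $w-P_0w=(w-Pw)+r$, this proves \eqref{cell2}.
\end{proof}

\subsection{Korn inequality for the structure}
A field on $\O^a_\e$ is extended by reflection across $x_3=L$, so that $v\sh$ is defined on $\O^a$.

\begin{proposition}\label{layer}
For every $v\in\V_\e$,
\begin{gather}
\|v\|_{H^1(\O^b)}+\|\T v-P\T v\|_{L^2(\omega;W)}+\|v\sh\|_{H^1(\O^a)}\le CN_\e(v),\label{K1}\\
\e^{-1/2}\|v\|_{L^2(\O^0_\e)}+\e^{1/2}\|\nabla v\|_{L^2(\O^0_\e)}\le CN_\e(v).\label{K2}
\end{gather}
\end{proposition}
\begin{proof}
Write $N=N_\e(v)$.

\noindent{\it Step 1. The blocks and the cells.} Inequality \eqref{kornp} bounds the first term of
\eqref{K1}, so $\|v\|_{L^2(\Sigma)}\le CN$. Apply \eqref{cell1} to $\T v(x',\cdot)$, square and
integrate over $\omega$. By \eqref{scale}, this bounds the second term. In particular
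$\|\T v\|_{L^2(\omega;H^1(Y^0))}\le CN$. This is \eqref{K2} on $\O^0_\e\setminus\Lambda^M_\e$, and
the trace on $S^a_Y$ gives $\|v(\cdot,\e)\|_{L^2(\oh)}\le CN$.

Let $D=\mathrm{diag}(1,1,1-\e/L)$ and $h(x)=Dv(Dx+\e\mathbf e_3)$ for $x\in\O^a$. Then
$e(h)(x)=D\,e(v)(Dx+\e\mathbf e_3)\,D$. Fix a disc $B$ with closure in $\omega$, so that
$B\subset\oh$. Inequality \eqref{kornp} in $\O^a$, with $p$ the norm of $L^2(B\times\{0\})$, gives
$\|h\|_{H^1(\O^a)}\le CN$. This bounds the third term of \eqref{K1}.

\noindent{\it Step 2. The strip.} Fix $\theta\in C^\infty(\overline Y)$ equal to $1$ near
$\partial Y$ and to $0$ near $Y\setminus Y^0$. Put $\tilde v=\theta(\{x/\e\})v$ in the cells, where
$\{\cdot\}$ is the fractional part, and $\tilde v=v$ elsewhere. Then $\tilde v\in H^1(\O)$ and, by
Step 1,
$$\|e(\tilde v)\|_{L^2(\O)}\le C\|e(v)\|_{L^2(\O)}+\frac C\e\|v\|_{L^2(\O^0_\e\setminus\Lambda^M_\e)}
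\le C\e^{-1/2}N.$$
So $\|\tilde v\|_{H^1(\O)}\le C\e^{-1/2}N$, by \eqref{kornp} with $p$ the norm of $L^2(\Sigma)$. Since
$\tilde v=v$ in $\Lambda^M_\e$, this bound and \eqref{vert} give \eqref{K2} on $\Lambda^M_\e$.
\end{proof}

\section{Convergence results}
Fix a gap $g\in L^1(S)$, $g\ge0$. The admissible fields of the cell and of the structure are
$$K=\{w\in W\mid[w]_\nu\le g\text{ on }S\},\qquad
\K_\e=\{v\in\V_\e\mid[v]_\nu\le g(\{x/\e\})\text{ on }S_\e\}.$$
Both sets are closed, convex and contain $0$. For $v\in\V_\e$ put
$$J_\e v=\big(v_{|\O^b},\,v\sh,\,\T v\big)\in\HH=H^1_\Gamma(\O^b)\times H^1(\O^a)\times L^2(\omega;W).$$
Let $\K_2$ be the set of $(v^b,v^a,w)\in\HH$ such that, for a.e.\ $x'\in\omega$, the field $w(x')$
belongs to $K\cap W_{per}$ and
\begin{equation}\label{interface}
w(x')=v^b(x',0)\ \text{ on }S^b_Y,\qquad w(x')=v^a(x',0)\ \text{ on }S^a_Y.
\end{equation}

\begin{lemma}\label{trace}
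If $h_\e\rightharpoonup h$ weakly in $H^1(\O^a)$, then $\T h_\e\to h(\cdot,0)$ strongly in
$L^2(\omega;H^1(Y))$.
\end{lemma}
\begin{proof}
By \eqref{scale}, $\|\nabla_y\T h_\e\|_{L^2(\omega\times Y)}\le C\sqrt\e$. By \eqref{kornp} in $Y$, it
remains to prove the convergence of the traces on $S^b_Y$. These are the unfoldings of
$h_\e(\cdot,0)$, and $h_\e(\cdot,0)\to h(\cdot,0)$ in $L^2(\omega)$ by compactness of the trace.
Unfolding is a contraction from $L^2(\omega)$ to $L^2(\omega\times S^b_Y)$. Moreover $\T k\to k$ for
$k\in C_c(\omega)$, hence for all $k\in L^2(\omega)$. The result follows.
\end{proof}

\begin{proposition}\label{weak}
If $v_\e\in\K_\e$ and $J_\e v_\e\rightharpoonup(v^b,v^a,w)$ weakly in $\HH$, then
$(v^b,v^a,w)\in\K_2$.
\end{proposition}
\begin{proof}
The $K$-valued functions form a closed convex subset of $L^2(\omega;W)$, so $w(x')\in K$ a.e. The
traces of $\T v_\e$ on $S^b_Y$ and $S^a_Y$ are the traces of $\T h_\e$ on $S^b_Y$, for
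$h_\e(x)=v_\e(x',-x_3)$ and $h_\e=v_\e\sh$ respectively. Lemma \ref{trace} thus gives
\eqref{interface}. Finally, $v_\e$ has no jump between adjacent cells. Hence, for
$\psi\in C_c(\omega\times Y')$ and small $\e$,
$$\int_{\omega\times Y'}\T v_\e\big(x',(1,z)\big)\cdot\psi(x',z)\,dx'dz
=\int_{\omega\times Y'}\T v_\e\big(x',(0,z)\big)\cdot\psi(x'-\e\mathbf e_1,z)\,dx'dz.$$
In the limit, $w$ is periodic in $y_1$. The same argument applies to $y_2$.
\end{proof}

For the converse we need only a special class of fields. Given $v^b$ and $v^a$, put
\begin{equation}\label{I}
I(x',y)=(1-y_3)\,v^b(x',0)+y_3\,v^a(x',0),\qquad
K_0=\{z\in K\cap W_{per}\mid z=0\text{ on }S^b_Y\cup S^a_Y\}.
\end{equation}
We call $(v^b,v^a,w)\in\HH$ \emph{elementary} if $w=I+\sum_k\chi_k(x')z_k(y)$, where the sum is
finite, $z_k\in K_0$, and the functions $\chi_k\in C^\infty_c(\omega;[0,1])$ have disjoint supports.
Such a triple belongs to $\K_2$.

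\begin{proposition}\label{recovery}
For every elementary triple there are $v_\e\in\K_\e$, equal to $v^b$ in $\O^b$ and to $v^a$ in
$\O^a_\e$, such that
$$\T v_\e\to w\ \text{ strongly in }L^2(\omega;W),\qquad
\e\|\nabla v_\e\|^2_{L^2(\Lambda^M_\e)}\to0.$$
\end{proposition}
\begin{proof}
On $\O^a$ let $\bar v(x)=v^b(x',-x_3)$ and $h=v^a-\bar v$. For small $\e$ the supports of the $\chi_k$
lie in $\oh$. In the layer put
$$v_\e(x)=\bar v(x)+\frac{x_3}\e\,h(x)+\sum_k\chi_k(x')\,z_k\Big(\Big\{\frac x\e\Big\}\Big).$$
The traces agree between adjacent cells and on $x_3=0$ and $x_3=\e$, so $v_\e\in\V_\e$. Only the sum
has jumps, and $0\le\sum_k\chi_k\le1$, so $v_\e\in\K_\e$. We have
$\T v_\e=\T\bar v+y_3\T h+\sum_k(\T\chi_k)z_k$. This tends to $w$ by Lemma \ref{trace}, since
$\T\chi_k\to\chi_k$ and $\nabla_y\T\chi_k\to0$ uniformly. In the strip,
$|\nabla v_\e|\le|\nabla\bar v|+|\nabla h|+|h|/\e$. The last assertion therefore follows from
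\eqref{vert} and $|\Lambda_\e|\to0$.
\end{proof}

\section{The contact problem for fixed $\e$}
\subsection{Hypotheses on the data}
\begin{itemize}
\item[(H1)] The elasticity tensor $a^\e$ equals $a^b$ in $\O^b$, $a^a$ in $\O^a_\e$ and $\e a^M_\e$ in
$\O^M_\e$. The tensor fields $a^b$, $a^a$, $a^M_\e$ are symmetric, bounded, and coercive on symmetric
matrices, uniformly in $x$ and $\e$. Moreover $\T a^M_\e\to a^M$ a.e.\ in $\omega\times Y$.
\item[(H2)] The friction bound $G_\e\in L^\infty(S_\e)$ is nonnegative and
$\|\T G_\e-G\|_{L^\infty(\oh\times S)}\to0$, where $G\geq0$ is bounded and continuous on each
$\omega\times S^j$.
\item[(H3)] The force $f_\e$ equals a fixed $f\in L^2(\O)$ in $\O^*_\e$. In the inclusions of the cell
$\xi$ it equals $\e^{-1}F(\e\xi,\{x/\e\})$, where $F$ is continuous on each
$\overline\omega\times\overline{Y^j}$, $j\ge1$. We put $F=0$ for $y\in Y^0$.
\end{itemize}

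\noindent{\bf Problem $\mathcal P_\e$:} minimize over $\K_\e$ the functional
$$\E_\e(v)=\frac12\int_\O a^\e e(v):e(v)\,dx+\int_{S_\e}G_\e|[v]_\tau|\,d\sigma
-\int_\O f_\e\cdot v\,dx.$$
By convexity, this problem is equivalent to the variational inequality \cite[(5.7)]{GMO}.

We gather the friction and the load on the inclusions in one function of $w\in W$:
$$\varphi(x',w)=\int_SG(x',y)|[w]_\tau|\,d\sigma-\int_YF(x',y)\cdot w\,dy.$$
It is continuous in $x'$. In $w$ it is sublinear (convex and positively homogeneous) and Lipschitz,
uniformly in $x'$. For $\xi\in\Xi_\e$ define $\varphi_{\e,\xi}(w)$ by the same formula, with
$G_\e(\e(\xi,0)+\e y)$ and $F(\e\xi,y)$ in place of $G$ and $F$. This function is also sublinear and
uniformly Lipschitz. If $w$ is the value of $\T v$ on $\e\xi+\e Y'$, then the friction and the load on
the inclusions of the cell $\xi$ contribute $\e^2\varphi_{\e,\xi}(w)$ to $\E_\e(v)$. By (H2) and (H3)
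there are numbers $\delta_\e\to0$ such that
\begin{equation}\label{delta}
|\varphi_{\e,\xi}(w)-\varphi(x',w)|\le\delta_\e\|w\|_W\qquad
\text{for a.e. }x'\in\e\xi+\e Y'\text{ and all }w\in W.
\end{equation}
The last hypothesis says that friction prevents the inclusions from spinning.
\begin{itemize}
\item[(H4)] There is $\kappa>0$ such that $\varphi(x',r)\ge\kappa\|r\|_W$ for all $x'\in\omega$ and
$r\in\RR_0$.
\end{itemize}

In place of (H4), it is assumed in \cite[(6.2)]{GMO} that $G\ge M^j>0$ on $\omega\times S^j$ and
\begin{equation}\label{small}
C_0'\big(\|F\|_{L^\infty}+\|f\|_{L^2(\O)}+\|g\|_{L^1(S)}\big)\le\frac M2,\qquad M=\min_{1\le j\le m}M^j.
\end{equation}
Here $C'_0$ denotes a constant such that, for all small $\e$ and all $v\in\V_\e$ (see
\cite[(5.12)]{GMO}),
\begin{equation}\label{C0}
\int_\O f_\e\cdot v\,dx\le C_0'\Big(\e\max_{j\ge1}\|f_\e\|_{L^\infty(\O^j_\e)}+\|f\|_{L^2(\O)}\Big)
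\Big(N_\e(v)+\sum_{j=1}^m\int_{S^j_\e}\big([v]_\nu^++|[v]_\tau|\big)\,d\sigma\Big).
\end{equation}
These two formulas serve only to check that our hypothesis is the weaker one.

\begin{lemma}\label{weaker}
Condition \eqref{small} implies {\rm(H4)}.
\end{lemma}
\begin{proof}
Let $r\in\RR_0$. In \eqref{C0} take $v=r(\{x/\e\})$ in one cell $\xi$ and $v=0$ elsewhere. Then
$N_\e(v)=0$ and $[v]_\nu=0$. Dividing by $\e^2$ and using \eqref{small}, we find
$\int_YF(\e\xi,y)\cdot r\,dy\le\frac M2\|[r]\|_{L^1(S)}$. Let $\e\to0$ and $\e\xi\to x'$. This gives
$\varphi(x',r)\ge\frac M2\|[r]\|_{L^1(S)}$, and the right-hand side is a norm on $\RR_0$.
\end{proof}

\subsection{A priori estimates and existence}
\begin{proposition}\label{apriori}
Assume {\rm(H1)--(H4)}. For small $\e$, Problem $\mathcal P_\e$ has a solution, and every solution
$u_\e$ satisfies
\begin{equation}\label{bound}
N_\e(u_\e)+\|J_\e u_\e\|_\HH\le C.
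\end{equation}
\end{proposition}
\begin{proof}
\noindent{\it Step 1. Comparison in one cell.} Let $v\in\K_\e$, and let $w\in K$ be the value of
$\T v$ on $\e\xi+\e Y'$. Replace $w$ by $w-P_0w$ in this cell. The field in $\O^*_\e$, the strain and
the normal jumps do not change. So the new field lies in $\K_\e$, and the energy changes by
$\e^2\big(\varphi_{\e,\xi}(w-P_0w)-\varphi_{\e,\xi}(w)\big)$. Call $v$ \emph{reduced} if
$$\varphi_{\e,\xi}(w)\le\varphi_{\e,\xi}(w-P_0w)\quad\text{in every cell.}$$
Every minimizer is reduced. Any $v\in\K_\e$ becomes reduced, with no increase of energy, if the
replacement is made in the cells where this inequality fails.

Let $v$ be reduced and $\delta_\e\le\kappa/2$. By (H4), \eqref{delta} and sublinearity,
\begin{align*}
\frac\kappa2\|P_0w\|_W\le\varphi_{\e,\xi}(P_0w)
&\le\varphi_{\e,\xi}(w)+\varphi_{\e,\xi}(P_0w-w)\\
&\le\varphi_{\e,\xi}(w-P_0w)+\varphi_{\e,\xi}(P_0w-w)\le C\|w-P_0w\|_W.
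\end{align*}
Since $[w]_\nu^+\le g$, inequality \eqref{cell2} now gives, in every cell,
\begin{equation}\label{key}
\|w\|_W\le C\big(1+\|w-Pw\|_W\big).
\end{equation}

\noindent{\it Step 2. Summation.} Square \eqref{key}, integrate over $\oh$ and use \eqref{K1}. For
every reduced $v$ we obtain $\|J_\e v\|_\HH\le C(1+N_\e(v))$. Together with \eqref{K2}, this bounds
the work of the forces, so that
$$\E_\e(v)\ge cN_\e(v)^2-C\big(1+N_\e(v)\big)$$
with $c>0$ independent of $\e$. Hence \eqref{bound} holds for every reduced field with
$\E_\e(v)\le\E_\e(0)=0$, and in particular for every minimizer.

For fixed $\e$, a minimizing sequence may be chosen among these fields. It is bounded in $\V_\e$ by
\eqref{bound} and \eqref{K2}. Since $\E_\e$ is convex and continuous and $\K_\e$ is closed and convex,
any weak limit point is a solution.
\end{proof}

\section{Main result}
\subsection{The limit functional}
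We keep the full set of test fields of \cite{GMO}, in which the rigid parts are finite Radon measures.
Let $\K$ be the set of $\bV=(v^b,v^a,\widehat v,s)$ such that
\begin{itemize}
\item $v^b\in H^1_\Gamma(\O^b)$, $v^a\in H^1(\O^a)$, and $\widehat v\in L^2(\omega;W_{per})$ satisfies
\eqref{interface} and $P\widehat v=0$;
\item $s\in\mathcal M(\omega;\RR)$, that is, $s=c^j+d^j\wedge(y-O^j)$ in $Y^j$ with
$c^j,d^j\in\mathcal M(\omega;\R^3)$, $j\geq1$;
\item $[\widehat v]_\nu+[s]_\nu\le g$ as measures on $\omega\times S$.
\end{itemize}
Functions are identified with the measures of which they are the densities. We regard $\K_2$ as the
subset of $\K$ on which $s\in L^2(\omega;\RR)$, through $\widehat v=w-Pw$ and $s=Pw$. For
$\bU=(u^b,u^a,\widehat u,r)$ and $\bV$ as above, put
\begin{align*}
A(\bU,\bV)&=\int_{\O^b}a^be(u^b):e(v^b)\,dx+\int_{\O^a}a^ae(u^a):e(v^a)\,dx
+\int_{\omega\times Y}a^Me_y(\widehat u):e_y(\widehat v)\,dx'dy,\\
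\Phi(\bV)&=\big\langle G,\,|[\widehat v]_\tau+[s]_\tau|\big\rangle_{\omega\times S}
-\big\langle F,\,\widehat v+s\big\rangle_{\omega\times Y},\qquad
\ell(\bV)=\int_{\O^b}f\cdot v^b\,dx+\int_{\O^a}f\cdot v^a\,dx,\\
\E(\bV)&=\tfrac12A(\bV,\bV)+\Phi(\bV)-\ell(\bV).
\end{align*}
The angle brackets denote integration against a measure, and $|\cdot|$ is the total variation measure.
Let $\mu$ be a finite positive measure on $\omega$ such that $\widehat v\,dx'+s=w\mu$ with
$w\in L^1(\mu;W)$. One can take $\mu=dx'+|s|$ in general, and $\mu=dx'$ on $\K_2$. The total variation
of $[w]_\tau\,\mu\otimes\sigma$ is $|[w]_\tau|\,\mu\otimes\sigma$, so
\begin{equation}\label{Phi}
\Phi(\bV)=\int_\omega\varphi(t,w(t))\,d\mu(t).
\end{equation}
In particular, $\E$ is continuous on $\K_2$ for the norm of $\HH$. The next lemma is the only step of
the proof that works with measures.

\begin{lemma}\label{density}
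The infimum of $\E$ over $\K$ equals its infimum over the elementary triples.
\end{lemma}
\begin{proof}
Let $\bV\in\K$, with $w$, $\mu$ as above and $I$ as in \eqref{I}. For $\eta>0$, let $Q$ run over the
squares $\eta(\xi+[0,1)^2)$, $\xi\in\Z^2$, contained in $\omega$. For a $W$-valued measure $\lambda$
put $M_\eta\lambda=\sum_Q\mathbf 1_Q\,\lambda(Q)/|Q|$. On $L^2(\omega;W)$ the operators $M_\eta$ are
contractions, and $M_\eta h\to h$ as $\eta\to0$, by density of $C_c(\omega;W)$. Define
$$w_\eta=I+M_\eta(\widehat v-I+s)=I+\sum_Q\mathbf 1_Q\,z_Q.$$
Each $z_Q$ is periodic and vanishes on $S^b_Y\cup S^a_Y$, since the values of $\widehat v-I$ and of $s$
do. As $I$ has no jump, the constraint on the sets $Q\times B$, with $B\subset S$ Borel, gives
$[z_Q]_\nu\le g$. Thus $z_Q\in K_0$. Approximating $\mathbf 1_Q$ in $L^2$ by smooth $[0,1]$-valued
functions supported in the interior of $Q$, we see that $\bV_\eta=(v^b,v^a,w_\eta)\in\K_2$ is a limit
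in $\HH$ of elementary triples. It therefore suffices to prove that
$\limsup_{\eta\to0}\E(\bV_\eta)\le\E(\bV)$.

The values of $M_\eta s$ have zero strain, so $e_y(w_\eta)\to e_y(\widehat v)$ in
$L^2(\omega\times Y)$ and the quadratic terms converge. The term $\ell$ does not change. Next,
$w_\eta-M_\eta(w\mu)=I-M_\eta I\to0$ in $L^2(\omega;W)$. The Lipschitz property of $\varphi(x',\cdot)$
and Jensen's inequality for this sublinear function give
$$\Phi(\bV_\eta)=\sum_Q\int_Q\varphi\Big(x',\frac1{|Q|}\int_Qw\,d\mu\Big)dx'+o(1)
\le\sum_Q\int_Q\Big(\frac1{|Q|}\int_Q\varphi(x',w(t))\,dx'\Big)d\mu(t)+o(1).$$
Every $t\in\omega$ lies in some $Q$ for small $\eta$. The last inner average is bounded in absolute
value by $C\|w(t)\|_W$, and it tends to $\varphi(t,w(t))$ by continuity in $x'$. By dominated
convergence and \eqref{Phi}, the right-hand side tends to $\Phi(\bV)$.
\end{proof}

\subsection{The limit problem}
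\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)}, and either \eqref{small} or {\rm(H4)}. Let $u_\e$ solve $\mathcal P_\e$, and
write its rigid part $r_\e=P\T u_\e$ as $\alpha^j_\e+\beta^j_\e\wedge(y-O^j)$ in $Y^j$,
$j=1,\dots,m$. Then there are a subsequence and $\bU=(u^b,u^a,\widehat u,r)\in\K$, with
$r=\alpha^j+\beta^j\wedge(y-O^j)$ in $Y^j$ and $\alpha^j,\beta^j\in L^2(\omega)$, such that
\begin{equation}\label{conv}
\begin{aligned}
u_\e&\rightharpoonup u^b&&\text{weakly in }H^1_\Gamma(\O^b),\\
u_\e\sh&\rightharpoonup u^a&&\text{weakly in }H^1(\O^a),\\
\T u_\e-r_\e\rightharpoonup\widehat u,\qquad \T u_\e&\rightharpoonup\widehat u+r
&&\text{weakly in }L^2(\omega;W),\\
\e\T(e(u_\e))&\rightharpoonup e_y(\widehat u)&&\text{weakly in }L^2(\omega\times Y),\\
\alpha^j_\e\rightharpoonup\alpha^j,\qquad\beta^j_\e&\rightharpoonup\beta^j&&\text{weakly in }L^2(\omega).
\end{aligned}
\end{equation}
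The limit solves the unfolded problem
\begin{equation}\label{VI}
A(\bU,\bV-\bU)+\Phi(\bV)-\Phi(\bU)\ge\ell(\bV-\bU)\qquad\text{for all }\bV\in\K.
\end{equation}
Moreover $\E_\e(u_\e)\to\E(\bU)=\min_\K\E$.
\end{theorem}
\begin{proof}
\noindent{\it Step 1. Compactness.} By Lemma \ref{weaker}, (H4) holds in both cases. By Propositions
\ref{apriori} and \ref{weak}, a subsequence of $J_\e u_\e$ converges weakly in $\HH$ to some
$\bU=(u^b,u^a,u)\in\K_2$. Put $r=Pu$ and $\widehat u=u-r$. Every convergence in \eqref{conv} is the
image of this one under a bounded linear map.

\noindent{\it Step 2. Lower bound.} For $v\in\V_\e$, formulas \eqref{scale} give
\begin{equation}\label{split}
\begin{aligned}
\E_\e(v)={}&\int_{\O^b}\Big(\frac12a^be(v):e(v)-f\cdot v\Big)dx
+\int_{\O^a_\e}\Big(\frac12a^ae(v):e(v)-f\cdot v\Big)dx+\int_\omega\varphi(x',\T v)\,dx'\\
&+\frac12\int_{\omega\times Y}(\T a^M_\e)\,e_y(\T v):e_y(\T v)\,dx'dy
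+\frac\e2\int_{\Lambda^M_\e}a^M_\e e(v):e(v)\,dx+\rho_\e(v).
\end{aligned}
\end{equation}
The remainder $\rho_\e(v)$ consists of $-\int_{\O^0_\e}f\cdot v\,dx$ and of the error made in replacing
$\varphi_{\e,\xi}$ by $\varphi$. By \eqref{K2} and \eqref{delta},
\begin{equation}\label{rho}
|\rho_\e(v)|\le C\sqrt\e\,N_\e(v)+C\delta_\e\|\T v\|_{L^2(\omega;W)}.
\end{equation}

Take $v=u_\e$. The remainder tends to $0$ by \eqref{bound}, and the integral over the strip is
nonnegative. The restrictions of $u_\e$ and $e(u_\e)$ to $\O^a_\e$, extended by zero, are bounded in
$L^2(\O^a)$. They converge weakly to $u^a$ and $e(u^a)$, as one sees by testing with $C_c(\O^a)$ and
translating by $\e\mathbf e_3$. So the first three terms of \eqref{split} are fixed convex continuous
functionals of weakly convergent sequences, and they are lower semicontinuous. For the fourth term,
put $\zeta_\e=e_y(\T u_\e)$ and $\zeta=e_y(\widehat u)$. Then
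$$(\T a^M_\e)\zeta_\e:\zeta_\e\ge2(\T a^M_\e)\zeta:\zeta_\e-(\T a^M_\e)\zeta:\zeta,$$
and $(\T a^M_\e)\zeta\to a^M\zeta$ in $L^2$ by dominated convergence. The integral of the right-hand
side thus tends to $\int_{\omega\times Y}a^M\zeta:\zeta$. Altogether,
$\E(\bU)\le\liminf\E_\e(u_\e)$.

\noindent{\it Step 3. Upper bound.} Let $\bV$ be elementary, and let $v_\e$ be given by Proposition
\ref{recovery}. The first four terms of \eqref{split} converge, and the sum of their limits is
$\E(\bV)$. The integral over the strip tends to $0$. So does the remainder, by \eqref{rho}, since
$N_\e(v_\e)$ and $\T v_\e$ are bounded. As $u_\e$ is a minimizer,
$\limsup\E_\e(u_\e)\le\lim\E_\e(v_\e)=\E(\bV)$. With Step 2 and Lemma \ref{density}, this yields
$$\E(\bU)\le\liminf_{\e\to0}\E_\e(u_\e)\le\limsup_{\e\to0}\E_\e(u_\e)\le\inf_\K\E\le\E(\bU).$$

\noindent{\it Step 4. The variational inequality.} Let $\bV\in\K$ and $0<t<1$. Since $\K$ and $\Phi$
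are convex,
$$0\le\frac{\E(\bU+t(\bV-\bU))-\E(\bU)}t
\le A(\bU,\bV-\bU)+\frac t2A(\bV-\bU,\bV-\bU)+\Phi(\bV)-\Phi(\bU)-\ell(\bV-\bU).$$
Letting $t\to0$ gives \eqref{VI}.
\end{proof}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 6.1]{GMO}. The fields $\widehat u^j$, $r^j$, $F^j$, $G^j$,
$g^j$ of that paper are the restrictions of ours to $Y^j$ or $S^j$, and its $a^j$, $b^j$ are our
$\alpha^j$, $\beta^j$. Inequality \eqref{VI} is then \cite[(6.4)]{GMO}. The nine convergences stated
there follow from \eqref{conv}, because $r_\e=r=0$ in $Y^0$ and weak convergence in $L^2$ implies
weak-$*$ convergence of measures.

Three points in the hypotheses of \cite[Section 6.1]{GMO} call for a comment. The function $G^j$ is
required there both to have compact support and to have a positive lower bound, which cannot hold
together; {\rm(H2)} asks for neither. The uniform convergence of $\T G_\e$ is required here only over
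$\oh$, since $\T$ vanishes elsewhere. The second argument of $F^j$, printed as $\e\{x/\e\}$, is read
as the point $\{x/\e\}$ of $Y^j$.
\end{remark}

\begin{remark}
Hypothesis {\rm(H4)} involves neither $f$ nor $g$, and it is void when $\RR_0=\{0\}$. It is close to
being necessary. If $\varphi(x',r)<0$ for some $x'\in\omega$ and $r\in\RR_0$, let $\delta_{x'}$ be the
Dirac mass at $x'$. Then $(0,0,0,t\,r\,\delta_{x'})$ belongs to $\K$, and its energy
$t\varphi(x',r)$ tends to $-\infty$ as $t\to+\infty$.
\end{remark}

\end{document}
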